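# A short proof of the classification of symplectic half-flat nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti and Tomassini proved that exactly three six-dimensional nilpotent Lie algebras carry a symplectic half-flat structure. We give a short proof that uses no classification of Lie algebras in any dimension. It shows that every such structure is given by a traceless symmetric $3\times3$ matrix. The three Lie algebras correspond to the three possible ranks $0,2,3$.

## 1. Introduction

An *SU(3)-structure* on a six-dimensional real Lie algebra $\mathfrak g$ consists of a positive definite inner product, an orthogonal almost complex structure $J$, and a $(3,0)$-form $\Psi$ whose value on unitary bases has modulus one. Put $\omega=\langle J\cdot,\cdot\rangle$ and $\psi=\operatorname{Re}\Psi$. The structure is *symplectic half-flat* if
$$d\omega=0,\qquad d\psi=0 .$$
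Here $d$ is the Chevalley–Eilenberg differential, so $d\alpha(u,v)=-\alpha([u,v])$ for $\alpha\in\mathfrak g^*$. Invariant structures on a nilmanifold $\Gamma\backslash G$ are the same as structures on the Lie algebra of $G$.

**Theorem 1** (Conti–Tomassini [CT, Theorem 2.4]). *The six-dimensional nilpotent Lie algebras whose nilmanifolds carry an invariant symplectic half-flat structure are exactly*
$$(0,0,0,0,0,0),\qquad (0,0,0,0,12,13),\qquad (0,0,0,12,13,23).$$

As usual, the entries list the differentials of a basis $e^1,\dots,e^6$ of $\mathfrak g^*$, and $12$ stands for $e^1\wedge e^2$.

### Previous work

Bedulli [B] treated the case $b_1\ge4$. The examples go back to Bedulli, de Bartolomeis–Tomassini and Giovannini; see the references in [CT].

The proof in [CT] divides by a central line and studies the induced SU(2)-structure in dimension five. It determines the possible quotients by a three-case analysis, together with the classification of five-dimensional nilpotent Lie algebras. A second case analysis then determines the central extensions.

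The later classifications of closed $G_2$-structures on nilpotent Lie algebras [CF] and of symplectic half-flat solvable Lie algebras [FMOU] quote Theorem 1. Fino and Salvatore [FS, Theorem C] showed that the list is unchanged if the symplectic form is only required to tame $J$. Their paper works from the list of the 34 six-dimensional nilpotent Lie algebras. I know of no earlier proof that avoids such lists.

### What is new

The contribution is a simpler proof, which gives the following sharper statement. From now on, **juxtaposition of forms denotes the wedge product**.

**Theorem 2.** *A nilpotent Lie algebra with a symplectic half-flat structure has an orthonormal coframe $x,y,z,p,q,r$ in which*
$$\omega=xp+yq+zr,\qquad \psi=xyr+xqz+yzp-pqr, \tag{1}$$
*and*
$$dp=dq=dr=0,\qquad dx=\lambda_1\,qr,\quad dy=\lambda_2\,rp,\quad dz=\lambda_3\,pq, \tag{2}$$
*where $\lambda_1+\lambda_2+\lambda_3=0$. Conversely, for every real triple with sum zero, (1) and (2) define a nilpotent Lie algebra with a symplectic half-flat structure.*

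**Theorem 2 implies Theorem 1.** Since their sum is zero, the number of nonzero $\lambda_i$ is $0$, $2$ or $3$, and each possibility occurs. Rescaling and reordering the coframe in (2) gives the three listed algebras, respectively. They have rational structure constants, so their simply connected groups have lattices by Malcev's criterion [M]. ∎

To prove Theorem 2 we divide by a two-dimensional ideal, chosen inside the derived algebra whenever possible. On the four-dimensional quotient, a closed 1-form times an exact 3-form is zero. This one rule replaces both case analyses of [CT]. Beyond linear algebra, the proof uses only Engel's theorem.

As in [CT], we begin by adapting a frame to a central vector. We also use two standard observations, familiar from Benson and Gordon [BG]: the centre is $\omega$-orthogonal to the derived algebra, and exact forms of top degree vanish. Both are proved below.

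Section 2 contains the whole proof. Section 3 records two by-products, which are not needed for Theorem 1.

## 2. Proof of Theorem 2

The abelian case is immediate, so assume that $\mathfrak g'=[\mathfrak g,\mathfrak g]\neq0$. Recall that a 1-form is closed exactly when it vanishes on $\mathfrak g'$.

### Step 1. The frame

By Engel's theorem, $\mathfrak g'$ contains a unit vector $X$ that is central in $\mathfrak g$. For all $u,v$ we have $0=d\omega(X,u,v)=\omega(X,[u,v])$, so $JX\perp\mathfrak g'$.

Choose a unit vector $Y\perp X,JX$ such that
$$[\mathfrak g,Y]\subset\mathbb RX,\qquad\text{and}\qquad Y\in\mathfrak g'\ \text{ unless }\ \mathfrak g'=\mathbb RX. \tag{3}$$
If $\mathfrak g'\ne\mathbb RX$, Engel's theorem for the action of $\mathfrak g$ on $\mathfrak g'/\mathbb RX$ provides $Y$. Otherwise any unit vector orthogonal to $X$ and $JX$ will do.

Complete $X,Y$ to a unitary basis $X,Y,Z$ with $\Psi(X,Y,Z)=-i$. Let $x,y,z,p,q,r$ be the coframe dual to $X,Y,Z,JX,JY,JZ$. Then
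$$\Psi=-i(x+ip)(y+iq)(z+ir),$$
and (1) holds. Put
$$U=\operatorname{span}(p,q,r),\qquad W=\operatorname{span}(z,p,q,r).$$
Since $X$ is central and $[\mathfrak g,Y]\subset\mathbb RX$, we have $dW\subset\Lambda^2W$ and
$$dx=ya+\xi,\qquad dy=\eta,\qquad\text{with } a\in W,\quad \xi,\eta\in\Lambda^2W .$$

The space $W$ is dual to the nilpotent Lie algebra $\mathfrak g/\operatorname{span}(X,Y)$. It therefore has a basis $w_1,\dots,w_4$ in which $dw_i$ involves only the $w_j$ with $j<i$. For distinct $i,j,k$, the 4-form $(dw_i)w_jw_k$ does not involve $w_i$, so it is zero. Hence
$$d(\Lambda^3W)=0. \tag{4}$$
In particular:

> **Rule.** The product of a form in $d(\Lambda^2W)$ with a closed 1-form in $W$ is zero.

### Step 2. Four exact forms

Differentiate (1) and $dx=ya+\xi$, noting that $d(pqr)=0$ by (4):
$$
\begin{aligned}
0=d\omega&=-x\,dp+y\,(ap-dq)+\xi p+\eta q+d(zr),\\
0=d\psi&=xy\,dr-x\,\bigl(\eta r+d(qz)\bigr)+y\,\bigl(\xi r+aqz-d(zp)\bigr)+\xi qz+\eta zp,\\
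0=d^2x&=-y\,da+\eta a+d\xi .
\end{aligned}
$$
In each line the coefficients of $1,x,y,xy$ lie in $\Lambda^*W$ and vanish separately. Thus
$$dp=dr=da=0,\qquad dq=ap,\qquad d\xi=-\eta a, \tag{5}$$
and the four forms
$$E_1=\xi p+\eta q,\qquad E_2=\eta r,\qquad E_3=\xi r+aqz,\qquad E_4=\eta a$$
lie in $d(\Lambda^2W)$. By the Rule, **each $E_i$ has zero product with $p$, $r$ and $a$.**

### Step 3. The form $a$ vanishes

The equation $E_1a=0$ says that $\xi ap+\eta aq=0$. On the other hand, (4) and (5) give $0=d(\xi q)=\xi ap-\eta aq$. Therefore
$$\xi ap=\eta aq=0. \tag{6}$$
The equations $E_1p=E_2p=E_2a=E_4p=0$ give
$$\eta pq=\eta pr=\eta ar=\eta ap=0 .$$
So both $\eta p$ and $\eta a$ have zero product with each of $a,p,q,r$.

Suppose that $a\notin U$. Then $a,p,q,r$ is a basis of $W$, so $\eta p=\eta a=0$. It follows that $\eta=c\,ap=c\,dq$ for some $c\in\mathbb R$. The 1-form $y-cq$ is then closed and equals $1$ on $Y$, so $Y\notin\mathfrak g'$. By (3), $\mathfrak g'=\mathbb RX$. But then $q$ is closed, contradicting $dq=ap\neq0$.

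Hence $a=a_1p+a_2q+a_3r$ with $a_i\in\mathbb R$. The three coefficients vanish in turn:

- $0=E_3r=a_1\,pqzr$, so $a_1=0$.
- $0=da=a_2\,ap=a_2^2\,qp+a_2a_3\,rp$, so $a_2=0$.
- Now $a=a_3r$, and $0=a_3E_3p=\xi ap+a_3^2\,rqzp$. By (6), $a_3=0$.

### Step 4. All differentials lie in $\Lambda^2U$

Since $a=0$, the forms $p,q,r$ are all closed. Write any $\beta\in\Lambda^2W$ as $zu+\beta_0$ with $u\in U$ and $\beta_0\in\Lambda^2U$. This shows that
$$\beta\in\Lambda^2U\iff \beta pq=\beta qr=\beta rp=0 .$$
The form $dz$ passes this test by (4). The forms $\xi$ and $\eta$ pass it by the Rule: multiply
$$E_1=\xi p+\eta q,\qquad E_2=\eta r,\qquad E_3=\xi r$$
by $p$ and by $q$. We have proved that
$$dU=0,\qquad dx,\,dy,\,dz\in\Lambda^2U. \tag{7}$$

### Step 5. The matrix

Write $(x_1,x_2,x_3)=(x,y,z)$ and $(p_1,p_2,p_3)=(p,q,r)$. A differential satisfying (7) is determined by the real matrix $A$ defined by
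$$(dx_i)\,p_j=A_{ij}\,pqr .$$
Conversely, every $3\times3$ matrix defines a nilpotent Lie algebra in this way, since (7) implies $d^2=0$ and nilpotency. Differentiating (1) gives
$$
\begin{aligned}
d\omega&=(\operatorname{tr}A)\,pqr,\\
d\psi&=\bigl((A_{32}-A_{23})\,x+(A_{13}-A_{31})\,y+(A_{21}-A_{12})\,z\bigr)\,pqr .
\end{aligned}
$$
So the structure is symplectic half-flat if and only if $A$ is traceless and symmetric.

Finally, apply the same rotation $R\in\mathrm{SO}(3)$ to $(x,y,z)$ and to $(p,q,r)$. This preserves $\omega$, $\Psi$ and $pqr$, and replaces $A$ by $RAR^{T}$. By the spectral theorem we may take $A=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$, which is (2). This proves Theorem 2, and with it Theorem 1. ∎

## 3. Two by-products

### The structures up to isomorphism

Bedulli and Vannini [BV, §3] list examples of symplectic half-flat structures, including a one-parameter family on $(0,0,0,12,13,23)$. They remark that they know of no classification of these structures up to isomorphism on any solvable Lie algebra. Theorem 2 gives one in the nilpotent case.

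**Corollary 3.** *Isomorphism classes of nilpotent Lie algebras with a symplectic half-flat structure correspond bijectively, through (1) and (2), to real triples $\lambda_1\ge\lambda_2\ge\lambda_3$ with sum zero.*

*Proof.* Step 5 lets us order the eigenvalues, so only uniqueness remains. The zero triple is the only one that gives the abelian algebra. For any other triple, at least two $\lambda_i$ are nonzero, and (2) shows that the centre is $\operatorname{span}(X,Y,Z)$.

An isomorphism between two such structures preserves the metric, $J$, $\Psi$ and the centre. Its matrix in the unitary bases $X,Y,Z$ therefore lies in $\mathrm{SU}(3)\cap\mathrm{GL}(3,\mathbb R)=\mathrm{SO}(3)$. By Step 5, the two matrices $A$ have the same eigenvalues. ∎

### Taming forms

The same argument proves the nilpotent case of the Fino–Salvatore classification.

**Proposition 4** ([FS, Theorem C]). *Let $\mathfrak g$ be a six-dimensional nilpotent Lie algebra with an almost complex structure $J$ and a nonzero $(3,0)$-form $\Psi$ whose real part $\psi$ is closed. Suppose that a closed 2-form $\Omega$ satisfies $\Omega(v,Jv)>0$ for all $v\neq0$. Then $\mathfrak g$ is one of the algebras in Theorem 1.*

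*Proof.* Assume that $\mathfrak g'\ne0$. Choose a central $X\in\mathfrak g'$ with $\Omega(X,JX)=1$. As in Step 1, $H=\ker\iota_X\Omega$ contains $\mathfrak g'$. We have $H=\mathbb RX\oplus V$, where $V=H\cap JH$ has complex dimension two.

Choose $Y\in V$ satisfying (3) and $\Omega(Y,JY)=1$. The complex line
$$\{v\in V:\ \Omega(Y,v)=\Omega(Y,Jv)=0\}$$
does not contain $Y$, so it contains a vector $Z$ with $\Psi(X,Y,Z)=-i$. In the coframe dual to $X,Y,Z,JX,JY,JZ$, the form $\psi$ is as in (1), and
$$\Omega=xp+y(q+\mu p)+\tau,\qquad \mu\in\mathbb R,\quad\tau\in\Lambda^2W .$$

The only change in the conclusions of Step 2 is that $E_1$ acquires the extra term $\mu\,\eta p$. Steps 3 and 4 use $E_1$ only through its products with $p$, $a$ and $q$. The extra term contributes to none of these: $\eta pp=0$ trivially, $\eta pa=0$ because $E_4p=0$, and $\eta pq=0$ because $E_1p=0$. So (7) holds.

It follows that $\mathfrak g$ is determined up to isomorphism by the subspace $d\mathfrak g^*\subset\Lambda^2U$. The group $\mathrm{GL}(U)$ acts transitively on the subspaces of $\Lambda^2U$ of each dimension, and dimensions $2$ and $3$ give the two non-abelian algebras of Theorem 1.

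In dimension $1$ we would have $\mathfrak g'=\mathbb RX$, so that $y,z,p,q,r$ are closed and $\xi\ne0$. Then $0=d\Omega=\xi p$ and $0=d\psi=y\,\xi r-z\,\xi q$. These equations force $\xi=0$, a contradiction. ∎
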